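# The finite-difference Ambrosio–Tortorelli functional: a short proof of Γ-convergence and an explicit surface energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, direct proof of the theorem of Bach, Braides and Zeppieri on the Γ-limits of the finite-difference Ambrosio–Tortorelli functional, in all three scaling regimes. A discrete product rule gives the domain of the limit, the bulk lower bound, and the sharp lower bound in both extreme regimes. The rest follows by viewing the phase-field energy as the capacity of a killed random walk. In every dimension, the critical surface density is an expected width of that walk.

## 1. Results

Let $\Omega\subset\mathbb R^n$ be a bounded open set with Lipschitz boundary. Let $\delta=\delta(\varepsilon)\to0$, and suppose that
$$\lambda:=\delta/\varepsilon\to\ell\in[0,\infty].$$
A *bond* is an unordered pair of nearest neighbours in $\mathbb Z^n$, identified with the segment joining them. For $\Lambda\subset\mathbb Z^n$ put
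$$\mathcal G_\lambda(w;\Lambda)=\frac\lambda2\sum_{i\in\Lambda}w_i^2+\frac1{2\lambda}\sum_{\text{bonds }\{i,j\}\subset\Lambda}(w_i-w_j)^2 .$$
Let $\Lambda_\varepsilon=\mathbb Z^n\cap\delta^{-1}\Omega$. Suppose $u,v\in L^1(\Omega)$ take constant values $u_i,v_i$ on each cell $\delta(i+[0,1)^n)$, $i\in\Lambda_\varepsilon$, and $0\le v\le1$. Set $E_\varepsilon(u,v)=F_\varepsilon(u,v)+G_\varepsilon(v)$, where
$$F_\varepsilon(u,v)=\delta^{n-2}\!\!\sum_{\text{bonds }\{i,j\}\subset\Lambda_\varepsilon}\!\!\frac{v_i^2+v_j^2}{2}(u_i-u_j)^2,\qquad G_\varepsilon(v)=\delta^{n-1}\mathcal G_\lambda(1-v;\Lambda_\varepsilon).$$
Otherwise set $E_\varepsilon=+\infty$. This is the functional of [BBZ].

Let $(\gamma_m)$ be the simple random walk on $\mathbb Z^n$ started at $0$. Kill it at an independent time $L$ with
$$\mathbb P(L\ge m)=q^m,\qquad q=\frac{2n}{2n+\lambda^2}.$$
Write $\gamma=(\gamma_0,\dots,\gamma_L)$ and let $R$ be its range. Put
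$$B=\{0,\pm e_1,\dots,\pm e_n\},\qquad K=R+B,\qquad d=\operatorname{diam}K,$$
$$W_\gamma(\nu)=\max_{a,b\in K}(a-b)\cdot\nu,\qquad M_\gamma(\nu)=\max_{r\in R}r\cdot\nu .$$
Define
$$\boxed{\ \varphi_\lambda(\nu)=\frac\lambda2\,\mathbb E\,W_\gamma(\nu)=\lambda|\nu|_\infty+\lambda\,\mathbb E\,M_\gamma(\nu)\ }\tag{1}$$
for $0<\lambda<\infty$, and $\varphi_0(\nu)=|\nu|$. Each $\varphi_\lambda$ is a norm invariant under the symmetries of the lattice.

**Theorem 1.** For every $n\ge1$ and $\ell\in[0,\infty]$, the whole family $E_\varepsilon$ Γ-converges in $L^1(\Omega)\times L^1(\Omega)$ to the functional $E_\ell$ given by
$$E_\ell(u,1)=\int_\Omega|\nabla u|^2dx+\int_{S_u}\varphi_\ell(\nu_u)\,d\mathcal H^{n-1}\qquad(\ell<\infty,\ u\in GSBV^2(\Omega)),$$
$$E_\infty(u,1)=\int_\Omega|\nabla u|^2dx\qquad(u\in W^{1,2}(\Omega)),$$
and $E_\ell(u,v)=+\infty$ in all other cases.

Now let $n=2$. For an orthonormal basis $\nu,\tau$ put $Q=\{|x\cdot\nu|<\frac12,\ |x\cdot\tau|<\frac12\}$ and $\Lambda_T=TQ\cap\mathbb Z^2$. Call $i\in\Lambda_T$ a *right terminal* if it has both

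- a neighbour $j\in\Lambda_T$ with $\operatorname{sign}(j\cdot\nu)\ne\operatorname{sign}(i\cdot\nu)$, and
- a neighbour $j'$ with $j'\cdot\tau\ge T/2$.

Left terminals are defined using $-\tau$. As in [BBZ, Definitions 5.7–5.9], a *channel* $\mathscr C$ is the set of sites of a nearest-neighbour path in $\Lambda_T$ from a left to a right terminal, in which every site except possibly the two ends has a horizontal and a vertical neighbour in $\mathscr C$. The path may repeat sites.

**Theorem 2.** If $n=2$ and $0<\ell<\infty$, then
$$\varphi_\ell(\nu)=\lim_{T\to\infty}\frac1T\inf\big\{\mathcal G_\ell(1-v;\Lambda_T):\ v=0\text{ on some channel},\ v=1\text{ otherwise near }\partial(TQ)\big\}.$$
Here "near" may refer to any boundary layer of bounded thickness.

Together these theorems contain the full main theorem of Bach, Braides and Zeppieri [BBZ, Theorem 2.1].

### Previous proofs

The proof in [BBZ] uses slicing and blow-up for $\ell=0$. For $0<\ell<\infty$ it uses a fundamental estimate, abstract Γ-compactness, an integral representation theorem, convergence of boundary value problems, and a planar construction that joins clusters into a channel. The density is computed there in the coordinate and main diagonal directions.

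Bach, Cicalese and Ruf [BCR] treat the critical regime on general stationary lattices in any dimension. They prove convergence of the whole family and independence of the jump opening. Their proof also uses localisation and integral representation, together with a weighted coarea formula, and yields an asymptotic cell formula. Crismale, Scilla and Solombrino [CSS] extend the case $\ell=0$ to linearised elasticity, by slicing and blow-up.

### What is new

The new contributions are the proof and, to my knowledge, formula (1). Theorem 1 is proved in §§2–4 without slicing, blow-up, a fundamental estimate, integral representation, cell problems, or the continuum Ambrosio–Tortorelli theorem. One recovery sequence serves all regimes. Section 5 is needed only to match (1) with the channel formula.

Besides textbook facts about $BV$ functions [AFP] and random walks, we use only the Cortesani–Toader density theorem, stated in §4. It is also used in [BBZ].

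Several of the ideas are classical:

- recognising $SBV$ through the chain rule is due to Ambrosio [A] and Alberti–Mantegazza [AM];
- inequality (3) below is a discrete form of the Modica–Mortola trick;
- the link between capacity and hitting probabilities is standard [S];
- perimeters defined through oscillation over a window appear in [CGL, CLL];
- averaging over lattice shifts is used as in [C].

## 2. Two facts about the walk

For a finite set $Z\subset\mathbb Z^n$ let
$$p_Z(i)=\mathbb P\big((i+R)\cap Z\ne\emptyset\big).$$
If $Z\subset\Lambda$, let $X_\gamma(Z,\Lambda)$ be the set of $i\in\Lambda$ such that the path $i+\gamma$ visits $Z$ without first leaving $\Lambda$.

**Lemma 3.**

(a) $\mathcal G_\lambda(p_Z;\mathbb Z^n)=\frac\lambda2\,\mathbb E\,\#(Z-R)$.

(b) If $\Lambda\supset Z$ is finite and $w=1$ on $Z$, then $\mathcal G_\lambda(w;\Lambda)\ge\frac\lambda2\,\mathbb E\,\#X_\gamma(Z,\Lambda)$.

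*Proof.* Let $\Lambda$ be finite or equal to $\mathbb Z^n$. Start the walk at $i\in\Lambda$, but let it stay put whenever a step would leave $\Lambda$. Let $p_i$ be the probability that it visits $Z$ by time $L$. Then $p=1$ on $Z$, and $p$ is summable because $\mathbb EL<\infty$.

The symmetric operator
$$(Hf)_i=\lambda^2f_i+\sum_{j\in\Lambda,\ |j-i|=1}(f_i-f_j)$$
satisfies $\langle f,Hf\rangle=2\lambda\,\mathcal G_\lambda(f;\Lambda)$. Conditioning on the first step gives $Hp=0$ off $Z$. Hence, for bounded $w$ equal to $1$ on $Z$,
$$\langle w,Hp\rangle=\langle1,Hp\rangle=\lambda^2\sum_ip_i .$$
Taking $w=p$ gives $\mathcal G_\lambda(p;\Lambda)=\frac\lambda2\sum_i p_i$. For $\Lambda=\mathbb Z^n$ this is (a).

For finite $\Lambda$, the identity $\langle w-p,Hp\rangle=0$ gives $\mathcal G_\lambda(w;\Lambda)\ge\mathcal G_\lambda(p;\Lambda)$. Since $p_i\ge\mathbb P(i\in X_\gamma(Z,\Lambda))$, (b) follows. ∎

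**Lemma 4.** Let $|\nu|=1$, and define $\theta>0$ by $2\cosh\theta-2=\lambda^2$. Then
$$\mathbb P(M_\gamma(\nu)\ge t)\le e^{-\theta t}.$$
If $\lambda\to\ell<\infty$, every moment of $\lambda d$ stays bounded, and $\limsup\varphi_\lambda(\nu)\le\varphi_\ell(\nu)$.

*Proof.* The power series of $\cosh$ gives $\cosh(\theta\nu_k)-1\le\nu_k^2(\cosh\theta-1)$. Hence $q\,\mathbb Ee^{\theta\nu\cdot\gamma_1}\le1$, and $e^{\theta\nu\cdot\gamma_m}1_{\{m\le L\}}$ is a nonnegative supermartingale. Its maximal inequality is the tail bound.

The moment bounds follow, since $\lambda/\theta$ stays bounded and $d\le2+\sum_{k,\pm}M_\gamma(\pm e_k)$. If $\ell=0$, then $\varphi_\lambda(\nu)\le\lambda+\lambda/\theta\to1$. If $\ell>0$, then $\varphi_\lambda(\nu)\to\varphi_\ell(\nu)$, because $\mathbb EW_\gamma(\nu)$ is a power series in $q$ that converges for $q<1$. ∎

## 3. The lower bound

Let $(u_\varepsilon,v_\varepsilon)\to(u,v)$ with finite lower limit of the energies. Pass to a subsequence attaining it, along which $F_\varepsilon\to F$ and $G_\varepsilon\to G$.

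We may assume that the $u_\varepsilon$ are uniformly bounded. Indeed, truncation decreases $F_\varepsilon$, and the bounds for the truncations of $u$ give the bound for $u$ by monotone convergence. For $\ell=\infty$, Poincaré's inequality then gives $u\in W^{1,2}(\Omega)$.

We work on an arbitrary open set $U\Subset\Omega$, with $\varepsilon$ small. Put $w_\varepsilon=1-v_\varepsilon$. Since $\int_Uw_\varepsilon^2\le2\varepsilon G_\varepsilon$, we have $v=1$.

We shall use the following observation twice.

**(∗)** *Let $u\in BV(U)$, let $\mu$ be a measure, and let $f_1,\dots,f_m\ge0$ be Borel functions on $S_u$. Suppose that*
$$f_j\,|\psi(u^+)-\psi(u^-)|\,\mathcal H^{n-1}\llcorner S_u\le\mu$$
*for all $j$ and all $\psi\in C^1(\mathbb R;[-\frac12,\frac12])$. Then $(\max_jf_j)\,\mathcal H^{n-1}\llcorner S_u\le\mu$.*

To see this, split $S_u$, up to a null set, into countably many Borel pieces on each of which one $f_j$ is maximal and a fixed rational interval lies between $u^-$ and $u^+$. On each piece, use a monotone $\psi$ that climbs from $-\frac12$ to $\frac12$ within that interval.

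### 3.1. The product rule

Write $\partial_k^\pm f(x)=(f(x\pm\delta e_k)-f(x))/(\pm\delta)$ and $\nabla^\pm=(\partial^\pm_1,\dots,\partial^\pm_n)$. By definition,
$$F_\varepsilon\ge\frac12\sum_\pm\int_U|v_\varepsilon\nabla^\pm u_\varepsilon|^2,\qquad G_\varepsilon\ge\frac12\int_U\Big(\frac{w_\varepsilon^2}{\varepsilon}+\varepsilon|\nabla^\pm w_\varepsilon|^2\Big).\tag{2}$$
Set $z_\varepsilon=1-w_\varepsilon^2=v_\varepsilon(2-v_\varepsilon)$. Then
$$|\nabla^\pm z_\varepsilon|\le2w_\varepsilon|\nabla^\pm w_\varepsilon|+\delta|\nabla^\pm w_\varepsilon|^2\le(1+\lambda)\Big(\frac{w_\varepsilon^2}\varepsilon+\varepsilon|\nabla^\pm w_\varepsilon|^2\Big).\tag{3}$$
Also $\delta|\partial_k^\pm z_\varepsilon|\le w_\varepsilon^2+w_\varepsilon^2(\cdot\pm\delta e_k)$. These two bounds give
$$\frac12\int_U|\nabla^\pm z_\varepsilon|\le\kappa(\lambda)G_\varepsilon,\qquad\kappa(\lambda)=\min\{1+\lambda,\ 2n/\lambda\}.$$
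Along a subsequence, $v_\varepsilon\nabla^\pm u_\varepsilon\rightharpoonup\xi^\pm$ in $L^2(U)$ and $\frac12|\nabla^\pm z_\varepsilon|\,dx\overset*\rightharpoonup\mu^\pm$, with $\mu^\pm(U)\le\kappa(\ell)G$.

For bounded $\psi\in C^1(\mathbb R)$, the discrete product rule reads
$$\partial_k^\pm\big(z_\varepsilon\psi(u_\varepsilon)\big)=c_{\varepsilon,k}\;v_\varepsilon\partial_k^\pm u_\varepsilon+\psi\big(u_\varepsilon(\cdot\pm\delta e_k)\big)\,\partial^\pm_kz_\varepsilon .$$
Here $c_{\varepsilon,k}$ is $2-v_\varepsilon$ times the mean of $\psi'$ between $u_\varepsilon$ and $u_\varepsilon(\cdot\pm\delta e_k)$. Thus $c_{\varepsilon,k}\to\psi'(u)$ boundedly and in measure. Passing to the limit in distributions,
$$|D\psi(u)-\psi'(u)\,\xi^\pm dx|\le2\|\psi\|_\infty\,\mu^\pm\quad\text{in }U.$$

Taking $\psi(t)=t$ on the range of $u$ shows that $u\in BV(U)$. Let $\tilde u$ be its approximate limit, and put $\sigma^\pm=|(\nabla u-\xi^\pm)\,dx+D^cu|$. By the $BV$ chain rule [AFP, Theorem 3.96], the last inequality becomes
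$$|\psi'(\tilde u)|\,\sigma^\pm+|\psi(u^+)-\psi(u^-)|\,\mathcal H^{n-1}\llcorner S_u\le2\|\psi\|_\infty\,\mu^\pm .$$
Adding the cases $\psi(t)=\sin mt$ and $\psi(t)=\cos mt$ gives $m\sigma^\pm\le4\mu^\pm$ for every $m$. So $\sigma^\pm=0$, that is, $u\in SBV(U)$ and $\xi^\pm=\nabla u$. By (∗), $\mathcal H^{n-1}\llcorner S_u\le\mu^\pm$.

Using (2) and letting $U\uparrow\Omega$, we find that $u\in SBV^2(\Omega)$ and
$$\int_\Omega|\nabla u|^2\le F,\qquad\mathcal H^{n-1}(S_u)\le\kappa(\ell)\,G.\tag{4}$$
Since $\kappa(0)=1$ and $\kappa(\infty)=0$, this proves the lower bound for $\ell=0$ and for $\ell=\infty$.

### 3.2. The surface term for $0<\ell<\infty$

Fix $\eta\in(0,1)$. Let $Z=\{i\in\Lambda_\varepsilon:(v_\varepsilon)_i\le\eta\}$ and $X_\gamma=X_\gamma(Z,\Lambda_\varepsilon)$. Lemma 3(b), applied to $\min\{1,w_\varepsilon/(1-\eta)\}$, gives
$$G_\varepsilon\ge(1-\eta)^2\,\frac\lambda2\,\mathbb E\big[\delta^{n-1}\#X_\gamma\big].\tag{5}$$
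We claim that, for each fixed finite path $\gamma$,
$$\liminf_\varepsilon\,\delta^{n-1}\#X_\gamma\ge\int_{S_u}W_\gamma(\nu_u)\,d\mathcal H^{n-1}.\tag{6}$$

Let $\chi_\varepsilon$ be the indicator of the cells indexed by $X_\gamma$. The measure $\delta^{-1}\chi_\varepsilon\,dx$ has mass $\delta^{n-1}\#X_\gamma$. We may suppose that the lower limit in (6) is a finite limit and that these measures converge weakly* to some $\mu$.

Any $a,b\in K$ are joined by a self-avoiding lattice path each of whose bonds has an end in $R$. If $x\in U$ and $\chi_\varepsilon(x)=0$, then $v_\varepsilon>\eta$ on $x+\delta R$. So, for $\psi$ as in (∗) and $x\in U$,
$$\frac{|\psi(u_\varepsilon(x+\delta a))-\psi(u_\varepsilon(x+\delta b))|}{\delta}\le\frac{\chi_\varepsilon(x)}\delta+\frac{C_\psi}{\eta}\sum_{r\in R}\sum_{k,\pm}|v_\varepsilon\partial_k^\pm u_\varepsilon|(x+\delta r).$$
The last sum is bounded in $L^2(U)$. In the limit,
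$$|(a-b)\cdot D\psi(u)|\le\mu+h\,dx\quad\text{in }U$$
for some $h\in L^2(U)$. Restricting to $S_u$ removes $h$. Now apply (∗) to the functions $|(a-b)\cdot\nu_u|$, $a,b\in K$, and let $U\uparrow\Omega$. This proves (6).

There are countably many finite paths, and the probability of each is continuous in $\lambda$. Fatou's lemma in (5) therefore gives
$$G\ge(1-\eta)^2\int_{S_u}\varphi_\ell(\nu_u)\,d\mathcal H^{n-1}.$$
Let $\eta\to0$ and add the first inequality of (4). ∎

## 4. The upper bound

We use the following case of [CT, Theorem 3.1], which is elementary for $n=1$.

**Density theorem.** *Let $\Omega'$ be a ball and $u\in SBV^2(\Omega')\cap L^\infty(\Omega')$. There are $u_h\in SBV^2(\Omega')$ and finite unions $\Sigma_h$ of closed $(n-1)$-simplices such that:*

- *$u_h\in C^1\cap W^{1,\infty}(\Omega'\setminus\Sigma_h)$, and $S_{u_h}=\Sigma_h\cap\Omega'$ up to an $\mathcal H^{n-1}$-null set;*
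- *$u_h\to u$ in $L^1$ and $\nabla u_h\to\nabla u$ in $L^2$;*
- *$\limsup_h\int_{S_{u_h}\cap\overline A}\varphi(\nu_{u_h})\,d\mathcal H^{n-1}\le\int_{S_u\cap\overline A}\varphi(\nu_u)\,d\mathcal H^{n-1}$ for every open $A\Subset\Omega'$ and every norm $\varphi$.*

**Reduction.** Let $\ell<\infty$. The Γ-upper limit $E''$ is lower semicontinuous, so by truncation we may assume that $u$ is bounded. By reflection in Lipschitz charts, extend $u$ to a bounded $SBV^2$ function on a ball $\Omega'\Supset\Omega$, with $\mathcal H^{n-1}(S_u\cap\partial\Omega)=0$. By the density theorem with $A=\Omega$, it suffices to prove
$$E''(u,1)\le\int_\Omega|\nabla u|^2+\int_{\Sigma\cap\overline\Omega}\varphi_\ell(\nu_\Sigma)\,d\mathcal H^{n-1}\tag{7}$$
when $\Sigma$ is a finite union of closed $(n-1)$-simplices and $u\in C^1\cap W^{1,\infty}(\Omega'\setminus\Sigma)$.

**Construction.** Let $\Omega^\rho\subset\Omega'$ be the closed $\rho$-neighbourhood of $\Omega$. Write $\Sigma\cap\Omega^\rho$ as a finite union of compact sets $\Sigma_m$ lying in distinct hyperplanes, with normals $\nu_m$. For almost every shift $y\in[0,1)^n$ we can define
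$$u^y_i=u(\delta(i+y)),\qquad v^y=1-p_{Z^y},$$
where
$$Z^y=\{i\in\mathbb Z^n:\ \delta(i+y+\operatorname{conv}B)\text{ meets }\Sigma\cap\Omega^\rho\}.$$
We use these values on all cells that meet $\Omega$.

**Bulk term.** If a shifted and rescaled bond of $\Lambda_\varepsilon$ meets $\Sigma$, both its ends lie in $Z^y$, so it contributes nothing to $F_\varepsilon$. Any other bond $\{i,i+e_k\}$ contributes at most $\delta^n\int_0^1|\partial_ku(\delta(i+y+te_k))|^2dt$, by Jensen's inequality. Hence, for small $\varepsilon$,
$$\int_{[0,1)^n}F_\varepsilon(u^y,v^y)\,dy\le\int_{\Omega^\rho}|\nabla u|^2 .$$

**Surface term.** Let $\Sigma_m^s$ be the closed $s$-neighbourhood of $\Sigma_m$ within its hyperplane. If $i\in Z^y-R$, then $\delta(i+y)\in\Sigma_m-\delta\operatorname{conv}K$ for some $m$. This set lies in a cylinder of height $\delta W_\gamma(\nu_m)$ over $\Sigma_m^{\delta d}$. For $s,t>0$ we have $\mathcal H^{n-1}(\Sigma_m^s)\le\mathcal H^{n-1}(\Sigma^t_m)+C_ts^n$. Lemma 3(a) and $W_\gamma(\nu_m)\le d$ therefore give
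$$\begin{aligned}\int_{[0,1)^n}G_\varepsilon(v^y)\,dy&\le\frac\lambda2\sum_m\mathbb E\big[W_\gamma(\nu_m)\,\mathcal H^{n-1}(\Sigma_m^{\delta d})\big]\\&\le\sum_m\varphi_\lambda(\nu_m)\,\mathcal H^{n-1}(\Sigma_m^t)+C'_t\,\varepsilon^n\,\mathbb E(\lambda d)^{n+1}.\end{aligned}$$

**Conclusion.** Choose $y=y_\varepsilon$ for which the total energy is at most its average. Then $u^y\to u$ boundedly and almost everywhere, and $v^y\to1$ in $L^1$ because $G_\varepsilon(v^y)$ is bounded. By Lemma 4,
$$E''(u,1)\le\int_{\Omega^\rho}|\nabla u|^2+\sum_m\varphi_\ell(\nu_m)\,\mathcal H^{n-1}(\Sigma_m^t).$$
Letting $t\to0$ and then $\rho\to0$ proves (7).

For $\ell=\infty$, it suffices by density to treat $u\in C_c^\infty(\mathbb R^n)$. The same construction applies with $\Sigma=\emptyset$ and $v^y=1$. **Theorem 1 is proved.** ∎

### Explicit values

Write $N(\nu)=\ell\,\mathbb EM_\gamma(\nu)$ for the walk with $\lambda=\ell$, so that $\varphi_\ell=\ell|\cdot|_\infty+N$.

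For $\xi=e_1+\dots+e_k$, the walk $\xi\cdot\gamma_m$ has steps $0,\pm1$. The Markov property gives $\mathbb P(M_\gamma(\xi)\ge j)=s^j$ for some $s<1$, and conditioning on the first step gives $k(1-s)^2=\ell^2s$. Thus $A_k:=N(\xi)=\ell s/(1-s)$ satisfies $A_k(A_k+\ell)=k$, that is,
$$A_k=\tfrac12\big(\sqrt{\ell^2+4k}-\ell\big).\tag{8}$$
The cases $k=1$ and $k=n$ recover the values in [BBZ, Remark 5.6].

For a general direction, Kac's identity $\mathbb E\max_{0\le j\le m}\nu\cdot\gamma_j=\sum_{j=1}^m\frac1j\mathbb E(\nu\cdot\gamma_j)^+$ [K] turns (1) into a series, which we shall not need:
$$\varphi_\ell(\nu)=\ell|\nu|_\infty+\frac\ell2\sum_{m\ge1}\frac1m\Big(\frac{2n}{2n+\ell^2}\Big)^m\,\mathbb E|\nu\cdot\gamma_m| .$$

## 5. Proof of Theorem 2

Take $\lambda=\ell$ and write $\varphi=\varphi_\ell$. By lattice symmetry we may assume that
$$\nu=(-\alpha,\beta),\qquad\tau=(\beta,\alpha),\qquad0\le\alpha\le\beta .$$

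### 5.1. The straight channel attains $\varphi(\nu)$

Let $h_k=\lfloor k\alpha/\beta\rfloor$, so that a site $(k,y)$ has positive $\nu$-component exactly when $y>h_k$. Put $x_k=(k,h_k)$ and $x_k'=x_k+e_2$. Since $h_{k+1}-h_k\in\{0,1\}$,
$$x'_k+e_1\in\{x_{k+1},x'_{k+1}\},\qquad x_k-e_1\in\{x_{k-1},x'_{k-1}\}.$$

The pairs $\{x_k,x'_k\}$ contained in $\Lambda_T$ correspond to an interval $k_-\le k\le k_+$. Let $\mathscr C$ be their union, together with those of $x'_{k_+}+e_1$ and $x_{k_-}-e_1$ that lie in $\Lambda_T$. By the displayed inclusions, $\mathscr C$ is a channel. Its right terminal is $x'_{k_+}+e_1$ if that site was added, and $x'_{k_+}$ otherwise. The left end is symmetric. (Attaching a unit lattice square at each end gives the end sites both kinds of neighbour too, at cost $O(1)$.)

Choose $a,b\in K$ with $(a-b)\cdot\nu=W_\gamma(\nu)$. If $i\in\mathscr C-R$, then $i+K$ contains a pair $\{x_k,x_k'\}$, so
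$$(i+a)\cdot\nu>0\ge(i+b)\cdot\nu .$$
In column $k$, exactly $a_2-b_2+h_{k+b_1}-h_{k+a_1}$ sites satisfy these inequalities. Summing over the $\beta T+O(d)$ relevant columns and telescoping gives
$$\#(\mathscr C-R)\le T\,W_\gamma(\nu)+O(d^2).$$
By Lemma 3(a), $\mathcal G_\ell(p_{\mathscr C};\Lambda_T)\le T\varphi(\nu)+O(1)$.

By Lemma 4, $p_{\mathscr C}(i)\le Ce^{-\theta|i\cdot\nu|}$, so the sum of $p_{\mathscr C}$ over the boundary layer is $O(1)$. Resetting $v=1-p_{\mathscr C}$ to $1$ on that layer, off $\mathscr C$, therefore costs $O(1)$. So the upper limit in Theorem 2 is at most $\varphi(\nu)$.

### 5.2. No channel does better

Let $T\to\infty$ along any sequence. Let $v_T$ vanish on a channel $\mathscr C=\mathscr C_T$, with $\mathcal G_\ell(1-v_T;\Lambda_T)=O(T)$. Then $\#\mathscr C=O(T)$. We shall not use the boundary condition.

**Step 1: a channel has two sides.** Let
$$Y=\{|x\cdot\nu|\le2,\ |x\cdot\tau|\ge T/2-2\}.$$
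Let $\Gamma$ be the union of $Y$ and the dual segments of all bonds with both ends in $\mathscr C$. (The dual segment of a bond is its perpendicular bisector of unit length.)

Around a site of $\mathscr C$ other than an end, these segments are sides of the unit square centred there. They include a horizontal and a vertical side, so they form a connected set. Consecutive sites share a segment, and the squares around the two ends lie in the two halves of $Y$. Hence $\Gamma$ is connected, and it separates $\{x\cdot\nu>T\}$ from $\{x\cdot\nu<-T\}$.

Let $u_T:\mathbb Z^2\to\{0,1\}$ be the indicator of the component of $\mathbb R^2\setminus\Gamma$ containing $\{x\cdot\nu>T\}$. It has two properties.

1. If a bond misses $Y$ and $u_T$ differs at its ends, then both ends lie in $\mathscr C$.
2. If $i\notin\Lambda_T$ and $|i\cdot\nu|>2$, then $u_T(i)=1_{\{i\cdot\nu>0\}}$.

The first holds because a dual segment meets only its own bond. For the second, follow a lattice ray from $i$ along which $|x\cdot\nu|$ increases and $|x\cdot\tau|$ does not decrease; such a ray misses $\Gamma$.

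By property 1, $u_T$ jumps across $O(T)$ bonds in $2TQ$. Rescale by $\delta=1/T$. By $BV$ compactness and property 2, a subsequence converges in $L^1_{\rm loc}$ to some $u\in BV_{\rm loc}(\mathbb R^2;\{0,1\})$ with $u=1_{\{x\cdot\nu>0\}}$ outside $Q$.

**Step 2: counting.** Fix $\gamma$, let $X_\gamma=X_\gamma(\mathscr C,\Lambda_T)$, and define the limit measure $\mu$ on $\overline Q$ as in §3.2.

For $i/T$ in a compact subset of $Q$ and $T$ large, property 1 gives $|u_T(i+a)-u_T(i+b)|\le1_{X_\gamma}(i)$ for all $a,b\in K$. Hence $\mu\ge W_\gamma(\nu_u)\,\mathcal H^1$ on $S_u\cap Q$.

A channel may also run along the boundary of the square. Suppose that $i\cdot\nu>d+2$, $a\in\gamma_m+B$, $b\in B$, $u_T(i+b)=0$ and $u_T(i+a)=1$. Follow
$$i+b,\quad i+\gamma_0,\ \dots,\ i+\gamma_m,\quad i+a$$
up to the first site where $u_T=1$. The earlier sites lie in $\Lambda_T$ by property 2, and the last bond has both ends in $\mathscr C$ by property 1. So $i\in X_\gamma$.

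It follows that $(a-b)\cdot Du\le\mu$ in $\{x\cdot\nu>0\}$ for all $a\in K$ and $b\in B$. The same holds for $1-u$ in $\{x\cdot\nu<0\}$. Let $\mathbf n\in\{\pm\nu,\pm\tau\}$ be the outer normal to $Q$. Maximising over $a$ and $b$ gives $\mu\ge(M_\gamma(\mathbf n)+2\beta)\,\mathcal H^1$ on $S_u\cap\partial Q$.

Lemma 3(b) and Fatou's lemma now give
$$\liminf_T\frac{\mathcal G_\ell(1-v_T;\Lambda_T)}T\ge I:=\int_{S_u\cap Q}\varphi(\nu_u)\,d\mathcal H^1+c\,\mathcal H^1(S_u\cap\partial Q),$$
where $c=\ell\beta+\frac12N(\nu)$.

**Step 3: $I\ge\varphi(\nu)$.** If $u$ does not jump on $\partial Q$, this is Jensen's inequality. For the general case we need the following computation.

**Lemma 5.** There is $\zeta\in\mathbb R^2$ such that $\zeta\cdot\nu=\varphi(\nu)$, $\ |\zeta\cdot\tau|\le c$, and $\zeta\cdot\xi\le\varphi(\xi)$ for all $\xi$.

*Proof.* By continuity we may assume $0<\alpha<\beta$. Take any subgradient $\zeta$ of $\varphi$ at $\nu$; only the bound on $\zeta\cdot\tau$ needs proof. Test $\zeta\cdot\xi\le\varphi(\xi)$ with
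$$e_2=\beta\nu+\alpha\tau,\qquad e_2-e_1=(\alpha+\beta)\nu-(\beta-\alpha)\tau .$$
Writing $N=N(\nu)$, we see that it suffices to check
$$2A_1\le(2\beta+\alpha)N,\qquad2A_2\le(3\beta+\alpha)N+2\ell(\beta^2-\alpha^2).$$
Convexity and lattice symmetry give $N\ge\beta A_1$ and $N\ge\frac{\alpha+\beta}2A_2$. From (8), $\sqrt2A_1\le A_2\le\sqrt2$ and $A_1\ge1-\ell/2$. Recall that $\alpha^2+\beta^2=1$.

*First inequality.* If $2\alpha\le\beta$, it follows from $(2\beta+\alpha)\beta\ge2$. Otherwise $(2\beta+\alpha)(\alpha+\beta)=3+(\beta-\alpha)(2\alpha-\beta)\ge3$, so the right side is at least $\frac32A_2\ge2A_1$.

*Second inequality.* If $3\alpha\ge\beta$, it follows from $(3\beta+\alpha)(\alpha+\beta)=4+(\beta-\alpha)(3\alpha-\beta)\ge4$. Otherwise $(3\beta+\alpha)\beta\ge3$ and $\beta^2-\alpha^2\ge\frac45$, so the right side is at least $3A_1+\frac85\ell\ge3>2A_2$. ∎

Suppose first that there are heights $-\frac12<h_-<0<h_+<\frac12$ such that $u$ has traces $0$ on the line $x\cdot\nu=h_-$ and traces $1$ on the line $x\cdot\nu=h_+$. Let $P$ be the closed part of $\overline Q$ between these lines. The Gauss–Green formula gives $Du(P)=\nu$. By Lemma 5,
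$$\varphi(\nu)=\zeta\cdot Du(P)\le I .$$

Otherwise, $u$ jumps at least twice on almost every line parallel to $\tau$ through one half of $Q$. Then $|\tau\cdot Du|(\overline Q)\ge1$, and in any case $|\nu\cdot Du|(\overline Q)\ge1$.

For a unit vector $\xi=s\nu+t\tau$ we have $\nu=s\xi-t\xi^\perp$, where $\xi^\perp=s\tau-t\nu$. Since $\varphi$ is invariant under quarter turns,
$$\varphi(\xi)\ge\frac{\varphi(\nu)}{|s|+|t|}\ge\frac{|s|+|t|}2\,\varphi(\nu).$$
As $c\ge\varphi(\nu)/2$, we conclude that
$$I\ge\tfrac12\varphi(\nu)\big(|\nu\cdot Du|+|\tau\cdot Du|\big)(\overline Q)\ge\varphi(\nu).$$
Together with §5.1, this proves Theorem 2, including the existence of the limit. ∎
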